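# Rigidity and mixing along a prescribed set: a proof by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhikov proved that for every set $M\subset\mathbb N$ of density zero there is a rigid measure-preserving transformation that is mixing along $M$. We give a short elementary proof of this theorem in its general form. The transformation is the shift on $\{0,1\}^{\mathbb Z}$, and the measure is a limit of laws of moving products of independent biased coins.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$. An invertible measure-preserving transformation $T$ of a probability space is *rigid* if there is a sequence $h_i\to\infty$ such that $\mu(A\triangle T^{h_i}A)\to0$ for every measurable $A$. It is *mixing along* an infinite set $M\subset\mathbb N$ if
$$\mu(T^mA\cap B)\to\mu(A)\mu(B)\qquad(m\to\infty,\ m\in M)$$
for all measurable $A,B$.

Bergelson asked whether mixing along some set of density zero forces mild mixing. The following theorem shows that it does not.

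**Theorem** (Ryzhikov [4]). *Let $M\subset\mathbb N$ be infinite, and suppose that one of the following holds.*

* *(a) $M$ has density zero.*
* *(b) There are positive integers $a_i,L_i\to\infty$ such that $M$ misses the intervals $[ka_i,\,ka_i+L_i]$ for all $1\le k\le i$.*

*Then some invertible measure-preserving transformation of a standard non-atomic probability space is rigid and mixing along $M$.*

### Previous proofs

The shortest proof I know of is Ryzhikov's own. He builds an infinite-measure rank-one transformation by cutting and stacking, and locates the return times of its levels. He then passes to the Poisson suspension or the associated Gaussian system, and transfers rigidity and mixing to it. He also sketches a finite-measure staircase construction.

El Abdalaoui and Adams [1, Theorem 3.2 and Corollary 3.1] obtain the theorem by a nested recursion of staircase constructions, using Adams's theorem on mixing staircases. They also give other non-mixing examples, including Gaussian ones, that are mixing along prescribed sets.

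A third possible route is to build a spectral measure as a generalized Riesz product, as is done for rigidity questions in [2], and then pass to its Gaussian system.

### What is new

The contribution of this note is the proof. One calculation with finitely many independent coins (Step 1 below) replaces both the auxiliary system and its suspension. The proof uses no cutting and stacking, infinite measure, Poisson or Gaussian process, or Fourier analysis. Beyond independent coins, it needs only two basic facts:

* Every sequence of Borel probability measures on $\{0,1\}^{\mathbb Z}$ has a subsequence that converges on all cylinder sets to a probability measure.
* Borel sets can be approximated in measure by cylinder sets.

The resulting measure has a finite explicit formula, given in Section 3.

Two ingredients are borrowed. The greedy choice of the times $h_j$ in Step 2 follows Ryzhikov's choice of tower heights, and our sets $F_j$ correspond to the positions of a fixed level in his later towers. Turning almost invariant finite sets into almost invariant events of a Bernoulli shift is a familiar device in the study of amenability; see [3].

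## 2. Proof of the theorem

We use only the following property of $M$. In the language of [1], it says that the complement of $M$ is $r$-thick for every $r$.

> **(H)** For every $r\in\mathbb N$ there is an integer $h>r$ such that each of $\pm h,\pm2h,\dots,\pm rh$ is at distance greater than $r$ from $M$.

Since $M\subset\mathbb N$, the condition on negative multiples is automatic. So we need $h>r$ with $kh+t\notin M$ whenever $1\le k\le r$ and $|t|\le r$.

* In case (a), each of the finitely many pairs $(k,t)$ rules out at most $|M\cap[1,rN+r]|=o(N)$ values of $h$ in $(r,N]$. For large $N$, some value remains.
* In case (b), take $i\ge r$ with $L_i\ge r^2+r$, and put $h=a_i+r$. Then $kh+t\in[ka_i,\,ka_i+L_i]$.

Let $T$ be the shift $(Tx)_n=x_{n-1}$ on $\{0,1\}^{\mathbb Z}$. An *$L$-cylinder* is any set $A$ determined by the coordinates $x_{-L},\dots,x_L$. The set $T^mA$ is then determined by $x_{m-L},\dots,x_{m+L}$.

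### Step 1. A process attached to a finite set

Let $F\subset\mathbb Z$ be finite and nonempty. Take independent coins $\xi_n\in\{0,1\}$, $n\in\mathbb Z$, with $\mathbb P(\xi_n=1)=2^{-1/|F|}$, and put
$$x_n=\prod_{f\in F}\xi_{n+f}.$$
The law $\mu_F$ of $(x_n)$ is shift invariant, and $\mu_F(x_0=1)=\frac12$.

Given $h$, let $\delta=|(F+h)\setminus F|/|F|$. The event $x_0=x_h=1$ requires $(1+\delta)|F|$ specified coins to show $1$, so it has probability $2^{-1-\delta}$. Hence
$$\mu_F(x_0\ne x_h)=1-2^{-\delta}\le\frac{|(F+h)\setminus F|}{|F|}.\tag{1}$$

If $A,B$ are $L$-cylinders, then $B$ depends only on the coins in $F+[-L,L]$, and $T^mA$ only on those in $m+F+[-L,L]$. Disjoint sets of coins are independent, so
$$\mu_F(T^mA\cap B)=\mu_F(A)\mu_F(B)\qquad\text{if }\operatorname{dist}(m,F-F)>2L.\tag{2}$$

### Step 2. Choosing the finite sets

Let $F_0=\{0\}$. Given $F_{j-1}$, take $h_j$ from (H) with $r=j+\operatorname{diam}F_{j-1}$, and put
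$$F_j=F_{j-1}+\{0,h_j,2h_j,\dots,jh_j\}.$$
Note that $h_j>j$, so $h_j\to\infty$.

Since $h_j>\operatorname{diam}F_{j-1}$ at every stage, each element of $F_j$ is uniquely a sum $k_1h_1+\dots+k_jh_j$ with $0\le k_i\le i$. Adding $h_i$ keeps such a sum in $F_j$ whenever $k_i<i$. Therefore
$$\frac{|(F_j+h_i)\setminus F_j|}{|F_j|}\le\frac1{i+1}\qquad(1\le i\le j).\tag{3}$$

Let $D_j=F_j-F_j$ and $D=\bigcup_jD_j$. A point of $D_j\setminus D_{j-1}$ lies within $\operatorname{diam}F_{j-1}$ of some $kh_j$ with $1\le|k|\le j$. By the choice of $h_j$, its distance from $M$ exceeds $j$. So an element of $M$ within $2L$ of $D$ is within $2L$ of the finite set $D_{2L}$. Thus, for each $L$,
$$\operatorname{dist}(m,D)>2L\qquad\text{for all but finitely many }m\in M.\tag{4}$$

### Step 3. Passing to the limit

Let $\mu$ be a subsequential limit of the measures $\mu_{F_j}$. It is shift invariant, and $\mu(x_0=1)=\frac12$. Let $A,B$ be $L$-cylinders.

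By (1) and (3), $\mu(x_0\ne x_{h_i})\le1/(i+1)$. Hence
$$\mu(A\triangle T^{h_i}A)\le\sum_{|n|\le L}\mu(x_n\ne x_{n+h_i})\le\frac{2L+1}{i+1}\longrightarrow0.$$

By (2),
$$\mu(T^mA\cap B)=\mu(A)\mu(B)\qquad\text{if }\operatorname{dist}(m,D)>2L.\tag{5}$$
By (4), this covers all but finitely many $m\in M$.

So rigidity and mixing along $M$ hold for cylinders. They extend to all Borel sets by approximation: changing $A$ and $B$ on sets of measure at most $\varepsilon$ changes each of $\mu(A\triangle T^nA)$, $\mu(T^nA\cap B)$ and $\mu(A)\mu(B)$ by at most $2\varepsilon$, uniformly in $n$.

Finally, $\mu$ has no atoms. If a point $x$ had mass $p>0$, then $p\le\frac12$, and $\mu(T^m\{x\}\cap\{x\})\in\{0,p\}$ could not tend to $p^2$ along $M$. ∎

## 3. Complements

The proof is complete, and nothing below is needed for it. We make the measure explicit, check that (H) is optimal, and recover the variants of the theorem stated in [4].

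**An explicit formula.** For every finite nonempty $K\subset\mathbb Z$ and every $j\ge\operatorname{diam}K$,
$$\mu(x_n=1\text{ for all }n\in K)=2^{-|K+F_j|/|F_j|}.$$
Indeed, the right side is the probability of this event under $\mu_{F_j}$. For $j>\operatorname{diam}K$ we have $h_j>\operatorname{diam}(K+F_{j-1})$, so $K+F_j$ consists of $j+1$ disjoint translates of $K+F_{j-1}$. The exponent therefore does not change from $j-1$ to $j$.

By inclusion–exclusion, $\mu_{F_j}(A)$ is eventually constant for every cylinder $A$, so no subsequence is actually needed in Step 3. The formula has the form of a Poisson void probability, which is the link with the construction in [4].

**Condition (H) is necessary.** Suppose that $T$ is rigid along $n_i$ and mixing along $M$, and that $0<\mu(A)<1$. Fix $k\ge1$ and $t\in\mathbb Z$. Since $\mu(A\triangle T^{kn_i}A)\le k\,\mu(A\triangle T^{n_i}A)$, we have
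$$\mu(T^{kn_i+t}A\cap T^tA)\to\mu(A)\ne\mu(A)^2.$$
Hence $kn_i+t\notin M$ for large $i$. For each $r$, (H) therefore holds with $h=n_i$ and $i$ large. So Section 2 covers every set along which a nontrivial rigid transformation can be mixing.

**The spectral form** ([4, abstract]). *Under (H), there is a probability measure $\sigma$ on the circle with $\hat\sigma(m)=0$ for all $m\in M$, and $\hat\sigma(h_i)\to1$ along a sequence $h_i\to\infty$ outside $M$.*

The sequence
$$c(n)=\int(2x_0-1)(2x_n-1)\,d\mu=1-2\mu(x_0\ne x_n)$$
is positive definite and has $c(0)=1$. By Herglotz's theorem, $c=\hat\sigma$ for a probability measure $\sigma$. Step 3 gives $c(h_i)\ge1-2/(i+1)$. Step 2 shows that $D\cap M=\emptyset$, so (5) with $L=0$ gives $c(m)=0$ for every $m\in M$.

**The non-mixing version** ([4, Theorem 2]). *If $\mathbb N\setminus M$ contains arbitrarily long intervals, then some non-mixing transformation is mixing along $M$.*

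With $r=j+\operatorname{diam}F_{j-1}$, choose $h_j>r$ at distance greater than $r$ from $M$, and put $F_j=F_{j-1}+\{0,h_j\}$. The proof of mixing along $M$ is unchanged. The bound in (3) becomes $\frac12$, so the equality in (1) gives
$$\mu(x_0\ne x_{h_i})\le1-2^{-1/2}<\tfrac12.$$
If $T$ were mixing, the left side would tend to $\frac12$.

**Actions of $\mathbb Z^d$** ([4, Theorem 4]). *If $M\subset\mathbb Z^d$ satisfies $|M\cap[-N,N]^d|=o(N^d)$, then some rigid $\mathbb Z^d$-action is mixing along $M$.*

Use the maximum norm, and read $h\in\mathbb Z^d$ with $|h|>r$ in (H). Each pair $(k,t)$ with $1\le|k|\le r$ and $|t|\le r$ rules out only $o(N^d)$ vectors $h\in[-N,N]^d$, so (H) holds. Steps 1–3 then apply verbatim to the shifts on $\{0,1\}^{\mathbb Z^d}$, with $[-L,L]^d$ in place of $[-L,L]$ and $(2L+1)^d$ in place of $2L+1$.
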